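# Edgeworth expansions and sharp Berry–Esseen bounds for geometric functionals of Boolean models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a stationary Boolean model with convex grains in $\mathbb R^d$, observed in a large convex window $W$. Hug, Last and Schulte proved that geometric functionals of $Z\cap W$ are jointly asymptotically normal. Our first aim is to bound the error, in the convex and the Wasserstein distance, by a truncated moment of the typical grain. The bound needs only second moments and is $O(V_d(W)^{-1/2})$ under third moments. Our second aim is to go beyond the normal approximation. If the intrinsic volumes of the typical grain have $s$ finite moments, and the grain has interior points with positive probability, then the joint law of all intrinsic volumes of $Z\cap W$ has an Edgeworth expansion with total variation error $o(V_d(W)^{-(s-2)/2})$. We show that the error bounds are attained and determine the asymptotic Berry–Esseen constants.

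*MSC.* Primary 60D05; secondary 60F05, 60G55, 52A22.

*Key words.* Boolean model, intrinsic volume, Edgeworth expansion, Berry–Esseen bound, total variation, local limit theorem.

## 1. Introduction

Let $\eta$ be a stationary Poisson process of convex bodies in $\mathbb R^d$. The union $Z$ of its grains is the *Boolean model* (see [12, 19]). The part of $Z$ inside a compact convex window $W$ is usually summarized by the intrinsic volumes $V_0(Z\cap W),\dots,V_d(Z\cap W)$, which range from the Euler characteristic to the volume, or by other additive functionals.

Hug, Last and Schulte [11] proved a multivariate central limit theorem for a large class of such *geometric functionals*, assuming that the intrinsic volumes of the typical grain have finite second moments. With moments of order $3+\epsilon\le4$ they obtained the univariate Wasserstein rate $V_d(W)^{-\epsilon/2}$, and they conjectured that $V_d(W)^{-1/2}$ is optimal. Third moments are now known to suffice for this Wasserstein rate [12, Chapter 22].

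For the Kolmogorov distance and its multivariate analogue, the convex distance, the rate $V_d(W)^{-1/2}$ is known under fourth moments. This is due to Schulte and Yukich [20, Theorem 4.2]; see also [3, Theorem 3.5] and, for the volume under exponential moments, [10]. Trauthwein's general inequalities [22] need only $2+\epsilon$ moments, but their Kolmogorov rate is then slower than the classical one, already for compound Poisson sums.

Our first aim is a Berry–Esseen bound with the same dependence on moments as for independent summands. It holds in the convex and the multivariate Wasserstein distance, and moments of order $a\in(2,3]$ give the rate $V_d(W)^{1-a/2}$.

Our second aim is to derive Edgeworth expansions of every order. They hold in weighted total variation, and an expansion involving $s$ cumulants needs only $s$ moments. The smoothness condition that such a result requires turns out to be automatic for the intrinsic volumes, even for a deterministic grain. As consequences, we obtain a local limit theorem for the Euler characteristic and the exact asymptotics of the Kolmogorov and Wasserstein distances. For each intrinsic volume, the rate conjectured in [11] is the true one outside a discrete set of intensities. For the volume, there is always an intensity at which the convergence is faster.

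Related expansions are known for independent summands [4], for weakly dependent sequences and $m$-dependent fields [8, 9], for Poisson stochastic integrals [17], and on finite sums of Wiener chaoses (see [14] and the references there). In stochastic geometry, local limit theorems were proved by Penrose and Peres [16], and total variation bounds for stabilizing statistics by Cong and Xia [5]. We know of no earlier Edgeworth expansion for the intrinsic volumes of a Boolean model with unbounded grains.

Several ingredients of the proof are borrowed. We truncate large grains, much as in [11]. We iterate a covariance identity, in the spirit of [15], to obtain a differential equation for the characteristic function, as in Tikhomirov's method [21]. Conditioning to expose independent summands goes back to [1, 8, 16], and splitting off a smooth component is standard for total variation bounds (see [2]).

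The main obstacle is that a truncated grain can still cross the whole window when $d\ge2$, so there is no useful range of dependence. We overcome it with two observations. Each term of the iteration is supported on a connected cluster of grains, which yields the correct moment. Moreover, such a cluster meets only few cells of a fixed grid. Finner's inequality [6], used as for the read-$k$ families of [7], then gives each remainder a decaying factor, and no logarithms are lost.

Section 2 fixes the notation and states the main result for intrinsic volumes. Section 3 treats asymptotic cumulants, and Section 4 nondegeneracy and smoothness. Section 5 contains the estimate for characteristic functions, from which the general result, Theorem 6.1, is derived in Section 6. Optimality is the subject of Section 7.

## 2. Boolean models and intrinsic volumes

Let $\mathcal K^d$ be the space of compact convex subsets of $\mathbb R^d$, and $\mathcal R^d$ the class of their finite unions. The intensity measure of $\eta$ is
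$$\Lambda=\gamma\iint \mathbf 1\{K+x\in\cdot\}\,dx\,\mathbb Q(dK),$$
where $\gamma\in(0,\infty)$ and $\mathbb Q$ is the law of a nonempty random convex body $Z_0$, the typical grain. For a counting measure $\mu$ on $\mathcal K^d$ put $Z(\mu)=\bigcup_{K\in\mu}K$, so that $Z=Z(\eta)$. Let
$$\bar V=V_0+\dots+V_d,\qquad \xi=\bar V(Z_0)\ge1 .$$
Our moment assumption is
$$\mathbb E\xi^s<\infty\quad\text{for a fixed integer }s\ge2. \tag{2.1}$$

Throughout, $W\in\mathcal K^d$ has inradius $r(W)$ and volume $n:=V_d(W)$. Errors are measured by
$$\varepsilon_s(W)=n^{-(s-2)/2}\,\mathbb E\big[\xi^s\min\{1,\xi/\sqrt n\}\big].$$
Under (2.1), $\varepsilon_s(W)=o(n^{-(s-2)/2})$. For $n\ge1$ and $a\in[s,s+1]$,
$$n^{-(s-1)/2}\le\varepsilon_s(W)\le n^{1-a/2}\,\mathbb E\xi^a. \tag{2.2}$$

"For large $W$" means for all $W$ whose inradius exceeds a constant. The letter $c$ denotes positive constants that may change at each occurrence. Constants may depend on $\Lambda$, $s$, the functionals, and fixed auxiliary parameters such as orders of derivatives. They never depend on $W$ or on the Fourier variable $t$.

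As in [11], $\psi:\mathcal R^d\to\mathbb R$ is *geometric* if it is measurable, translation invariant, bounded on the convex bodies in the unit cube, and additive. Additivity means that $\psi(\varnothing)=0$ and $\psi(A\cup B)+\psi(A\cap B)=\psi(A)+\psi(B)$. For a vector $\Psi=(\psi_1,\dots,\psi_m)$ of geometric functionals let
$$F_W=n^{-1/2}\big(\Psi(Z\cap W)-\mathbb E\Psi(Z\cap W)\big).$$
By [11, Theorem 3.1], the covariance matrix $\Sigma_W$ of $F_W$ converges to a matrix $\Sigma$ as $r(W)\to\infty$. By [11, Theorem 4.1], $\Sigma$ is positive definite for $\Psi=\mathcal V:=(V_0,\dots,V_d)$ if
$$\mathbb P(V_d(Z_0)>0)>0. \tag{2.3}$$

Let $N_W$ be centered Gaussian with covariance matrix $\Sigma_W$. We write $\mathbf d_{\rm cvx}$, $\mathbf d_K$ and $\mathbf d_1$ for the distances whose test functions are indicators of convex Borel sets, indicators of half-lines, and 1-Lipschitz functions, respectively. The law of $Y$ is $\mathcal L(Y)$, and Fourier transforms use the kernel $e^{i\langle t,x\rangle}$.

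With $\operatorname{cum}_k$ the $k$th cumulant, put $\chi_k(t)=i^k\operatorname{cum}_k(\langle t,F_W\rangle)/k!$. Define polynomials $P_j$ by
$$\exp\Big(\sum_{k=3}^s z^{k-2}\chi_k(t)\Big)=\sum_{j\ge0}z^jP_j(t). \tag{2.4}$$
The *Edgeworth density* $q_{s,W}$ is the function with Fourier transform $e^{\chi_2}\sum_{j=0}^{s-2}P_j$. In particular, $q_{2,W}$ is the density of $N_W$.

Theorems 4.1 and 6.1 below give the following result.

**Theorem 2.1.** *Assume (2.1) and (2.3), and let $\Psi=\mathcal V$. Let $\lambda$ be the product of counting measure and Lebesgue measure on $\mathbb Z\times\mathbb R^d$. For large $W$ and all Borel sets $A\subset\mathbb Z\times\mathbb R^d$,*
$$\bigg|\mathbb P(\mathcal V(Z\cap W)\in A)-n^{-\frac{d+1}2}\int_A q_{s,W}\Big(\frac{y-\mathbb E\mathcal V(Z\cap W)}{\sqrt n}\Big)\lambda(dy)\bigg|\le c\,\varepsilon_s(W),$$
*with $c$ independent of $A$. Moreover, $\mathbf d_{\rm cvx}(F_W,N_W)+\mathbf d_1(F_W,N_W)\le c\,\varepsilon_2(W)$.*

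## 3. Cumulant structure of geometric functionals

Let $\Pi_{k,l}$ be the set of tuples $(I_1,\dots,I_k)$ of nonempty sets with union $\{1,\dots,l\}$ whose intersection graph is connected. This graph joins $a,b\in\{1,\dots,k\}$ if $I_a\cap I_b\neq\varnothing$. Write $K_I=\bigcap_{i\in I}K_i$.

**Theorem 3.1.** *Let $\psi$ be geometric, $k\in\mathbb N$ and $\mathbb E\xi^k<\infty$. As $r(W)\to\infty$, the ratio $\operatorname{cum}_k(\psi(Z\cap W))/n$ converges to*
$$\sigma_k(\psi)=\sum_{l\ge1}\frac\gamma{l!}\sum_{\Pi_{k,l}}\iint\prod_{a=1}^k(-1)^{|I_a|-1}\psi(K_{I_a})\,\Lambda^{l-1}(d(K_2,\dots,K_l))\,\mathbb Q(dK_1). \tag{3.1}$$
*For fixed $\mathbb Q$ this is an entire function of $\gamma$, equal to $\gamma\,\mathbb E\psi(Z_0)^k+O(\gamma^2)$ near zero.*

We first recall the geometric estimates of [11, Lemmas 3.4, 3.6, 3.7 and the proof of Lemma 3.3]. Let $\mathcal Q(A)$ be the set of cubes $z+[-\frac12,\frac12]^d$, $z\in\mathbb Z^d$, that meet $A$. Let $[A]$ be the set of convex bodies that meet $A$. For $A,K\in\mathcal K^d$, $r(W)\ge1$, and a constant $\beta\ge1$ depending only on $d$,
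$$\int\bar V(A\cap(K+x))\,dx\le\beta\,\bar V(A)\bar V(K), \tag{3.2}$$
$$\bar V(W)\le cn,\qquad \int\mathbf 1\{(K+x)\cap\partial W\ne\varnothing\}\,dx\le \frac{c\,\bar V(K)\,n}{r(W)}, \tag{3.3}$$
$$|\mathcal Q(A)|\le c\bar V(A),\qquad|\psi(Z(\mu)\cap A)|\le c\sum_{Q\in\mathcal Q(A)}2^{\mu([Q])}. \tag{3.4}$$
In particular, $|\psi(A)|\le c|\mathcal Q(A)|\le c\bar V(A)$. We also use that $\bar V$ is increasing on $\mathcal K^d$.

**Lemma 3.2.** *For $(I_1,\dots,I_k)\in\Pi_{k,l}$,*
$$\gamma\iint\prod_{a=1}^k\bar V(K_{I_a})\,\Lambda^{l-1}(d(K_2,\dots,K_l))\,\mathbb Q(dK_1)\le(\beta\gamma\,\mathbb E\xi^k)^l .$$

*Proof.* Reorder the sets so that $i_1:=1\in I_1$ and each later $I_a$ contains an index $i_a\in I_1\cup\dots\cup I_{a-1}$. Put $J_a=I_a\setminus(\{1\}\cup I_1\cup\dots\cup I_{a-1})$, and bound the $a$th factor by $\bar V(K_{\{i_a\}\cup J_a})$.

Integrate over the bodies indexed by $J_k$, then by $J_{k-1}$, and so on. Completing $J_a$ leaves a factor $\bar V(K_{i_a})$. Thus each single integration has the form
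$$\int\bar V(A\cap K)\bar V(K)^b\,\Lambda(dK)\le\beta\gamma\,\mathbb E\xi^k\;\bar V(A),\qquad 0\le b\le k-1,$$
by (3.2). The final integration over $K_1$ contributes at most $\gamma\mathbb E\xi^k$. ∎

*Proof of Theorem 3.1.* Inclusion–exclusion and the multivariate Mecke equation give
$$\mathbb E\psi(Z\cap W)^k=\sum_{l\ge1}\frac1{l!}\sum_{(I_1,\dots,I_k)}\int\prod_{a=1}^k(-1)^{|I_a|-1}\psi(W\cap K_{I_a})\,d\Lambda^l,$$
where the inner sum is over all tuples of nonempty sets with union $\{1,\dots,l\}$. The series converges absolutely, since $\Lambda([W])<\infty$ and there are at most $2^{kl}$ tuples.

The integral factorizes over the components of the intersection graph. The labels can be distributed among components using $l_1,l_2,\dots$ labels in $l!/(l_1!\,l_2!\cdots)$ ways. Comparing with the moment–cumulant formula shows that $\operatorname{cum}_k(\psi(Z\cap W))$ is the same series restricted to $\Pi_{k,l}$. (This is the usual diagram argument; compare [13].)

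By translation invariance of $\Lambda$, the ratio in the theorem therefore equals (3.1) with $\prod_a\psi(K_{I_a})$ replaced by
$$\frac1n\int\prod_a\psi\big(W\cap(K_{I_a}+x)\big)\,dx .$$
By (3.2) and (3.3), this is at most $c\prod_a\bar V(K_{I_a})$ in modulus, with $c$ independent of $l$.

Let $K$ be the convex hull of $\{0\}\cup K_1\cup\dots\cup K_l$. Unless $K+x$ meets $\partial W$, the integrand equals $\mathbf 1\{x\in W\}\prod_a\psi(K_{I_a})$. So the expression tends to $\prod_a\psi(K_{I_a})$ by (3.3). Lemma 3.2 justifies dominated convergence. It also shows that (3.1), whose $l$th term is a multiple of $\gamma^l$, has infinite radius of convergence. ∎

## 4. Nondegeneracy and smoothness

For $L>0$ let
$$Y_L=\Psi\Big(\bigcup\{K\in\eta:K\subset(-L/2,L/2)^d\}\Big).$$
By (3.4) this vector has moments of all orders, and it has an atom at $0$.

Let $\mathbb G=\mathbb Z^{m_0}\times\mathbb R^{m-m_0}$ with $0\le m_0\le m$, and let $\lambda_{\mathbb G}$ be the product of counting measure and Lebesgue measure. We call $\Psi$ *smooth on $\mathbb G$* if it takes values in $\mathbb G$ and, for some $L>0$, $j\in\mathbb N$ and $\theta\in(0,1/2]$,
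$$\mathcal L(Y_L)^{*j}\ge\theta\,\upsilon, \tag{4.1}$$
where $\upsilon$ is the uniform distribution on a translate of $\{0,1\}^{m_0}\times[0,1]^{m-m_0}$. This property passes to subvectors of $\Psi$.

**Theorem 4.1.** *Assume (2.1).*

*(a) If $\Sigma$ is positive definite, then so is the covariance matrix of $Y_L$ for some $L$.*

*(b) Under (2.3), $\mathcal V$ is smooth on $\mathbb Z\times\mathbb R^d$.*

We shall use the dual inclusion–exclusion formula
$$\psi(K_1\cap\dots\cap K_l)=\sum_{\varnothing\ne I\subset\{1,\dots,l\}}(-1)^{|I|-1}\psi\Big(\bigcup_{i\in I}K_i\Big). \tag{4.2}$$
Put $\mathcal V'=(V_1,\dots,V_d)$. Given $K_0,\dots,K_d\in\mathcal K^d$ with interior points, $x=(x_1,\dots,x_d)\in(\mathbb R^d)^d$ and $x_0=0$, define
$$M(x)=\bigcap_{i=0}^d(K_i+x_i),\qquad G_I(x)=\mathcal V'\Big(\bigcup_{i\in I}(K_i+x_i)\Big),\quad\varnothing\ne I\subset\{0,\dots,d\}.$$
The set $O=\{x:V_d(M(x))>0\}$ is nonempty, open and convex.

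**Lemma 4.2.** *The maps $G_I$ are locally Lipschitz on $O$. For each $v\in\mathbb R^d\setminus\{0\}$, some partial derivative of some $\langle v,G_I\rangle$ is nonzero on a subset of $O$ of positive measure.*

*Proof.* For $j\ge1$, the functional $V_j^{1/j}$ is increasing, and it is concave under Minkowski combinations by the general Brunn–Minkowski theorem [18, Theorem 7.4.5]. Hence $x\mapsto V_j(\bigcap_{i\in I}(K_i+x_i))^{1/j}$ is concave on $O$, and so locally Lipschitz. Inclusion–exclusion gives the first claim.

By [11, Lemma 4.2], there are $x\in O$ for which the circumradius $R$ of $M(x)$ is arbitrarily small, while its ratio to the inradius stays bounded. For these $x$, $V_j(M(x))$ is of exact order $R^j$. The first nonzero coordinate of $v$ then dominates, so $\langle v,\mathcal V'(M(x))\rangle$ takes arbitrarily small nonzero values and is not constant. By (4.2), some $\langle v,G_I\rangle$ is not constant on $O$. Being locally Lipschitz, it cannot have vanishing gradient almost everywhere. ∎

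*Proof of Theorem 4.1.* (a) Because of the atom at $0$, the kernel $E_L$ of the covariance matrix consists of those $t$ with $\langle t,Y_L\rangle=0$ almost surely. This means that $\psi=\langle t,\Psi\rangle$ vanishes on $K_1\cup\dots\cup K_l$ for all $l$ and $\Lambda^l$-almost all tuples of bodies in $(-L/2,L/2)^d$. So the subspaces $E_L$ decrease in $L$.

If $t$ lies in all of them, then (4.2) and (3.1) give $\langle t,\Sigma t\rangle=\sigma_2(\psi)=0$, whence $t=0$. Thus $E_L=\{0\}$ for some $L$.

(b) Choose $L$ so that the full-dimensional bodies in the ball of radius $L/8$ about $0$ have positive $\Lambda$-measure. Any translate of such a body that meets another such body lies in $(-L/2,L/2)^d$. Let $Y_L'$ consist of the last $d$ coordinates of $Y_L$. We claim that $\mathcal L(Y'_L)^{*d}$ is not singular.

Suppose it is concentrated on a Lebesgue null set $E$. Every finite number of grains in the cube has positive probability. So, by Fubini's theorem and translation invariance of $\Lambda$, we can fix $d$ families $(K^r_0,\dots,K^r_d)$, $r=1,\dots,d$, of bodies as above such that
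$$G^1_{I_1}(x^1)+\dots+G^d_{I_d}(x^d)\in E \tag{4.3}$$
for all $I_1,\dots,I_d$ and almost all $(x^1,\dots,x^d)\in O^1\times\dots\times O^d$. Here the superscript $r$ refers to the $r$th family.

By Lemma 4.2 we can successively choose linearly independent vectors $v_1,\dots,v_d$, with $v_r$ in the essential range of a partial derivative of some $G^r_{I_r}$. These $d$ partial derivatives are then linearly independent on a set of positive measure. Freeze all other coordinates at suitable values. The sum in (4.3) becomes a locally Lipschitz map of $d$ real variables. It sends into $E$ a set of positive measure on which its Jacobian is nonzero. This contradicts the area formula and proves the claim.

It follows that $\mathcal L(Y_L)^{*d}\ge h\lambda_{\mathbb G}$ for a bounded function $h\ge0$ with positive integral. Since $h*h$ is continuous, $\mathcal L(Y_L)^{*2d}$ dominates a positive multiple of $\lambda_{\mathbb G}$ on $\{z\}\times B$, for some $z\in\mathbb Z$ and some ball $B$. Higher convolution powers have this property with arbitrarily large balls. Finally, $\mathcal L(Y_L)$ charges the point $0$ (no grain) and a bounded subset of $\{1\}\times\mathbb R^d$ (one grain). One more convolution gives (4.1). ∎

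## 5. Characteristic functions via an iterated covariance identity

In this section we assume that (2.1) holds, $\Sigma$ is positive definite, and $W$ is large. We write $\varepsilon=\varepsilon_s(W)$ and $q=q_{s,W}$.

Put $w(K)=\bar V(K\cap W)$. Let $\eta',\Lambda'$ be the restrictions of $\eta,\Lambda$ to $\{0<w\le\sqrt n\}$, and $\eta'',\Lambda''$ the restrictions to $\{w>\sqrt n\}$. Both intensity measures are finite. Define
$$g(\mu)=n^{-1/2}\big(\Psi(Z(\mu)\cap W)-\mathbb E\Psi(Z\cap W)\big),\qquad X=g(\eta'),\qquad\varphi(t)=\mathbb Ee^{i\langle t,X\rangle}.$$
Then $F_W=X$ outside the event $B=\{\eta''\ne0\}$, and $B$ is independent of $X$.

**Theorem 5.1.** *There is $\delta\in(0,1)$ such that, for every multi-index $\alpha$,*
$$|\partial^\alpha(\varphi-\hat q)(t)|\le c\,\varepsilon\,e^{-|t|/c},\qquad|t|\le\delta\sqrt n .$$

The proof needs four lemmas. Let $D_Kh(\mu)=h(\mu+\delta_K)-h(\mu)$. By additivity,
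$$D_Kg(\mu)=n^{-1/2}\big(\Psi(K\cap W)-\Psi(Z(\mu)\cap K\cap W)\big).$$
Put $S_K(\mu)=\sum_{Q\in\mathcal Q(K\cap W)}2^{\mu([Q])}$. By (3.4) and stationarity,
$$|D_Kg|\le cn^{-1/2}S_K,\qquad \big(\mathbb ES_K(\eta+\nu)^p\big)^{1/p}\le c\,2^{\nu(\mathcal K^d)}w(K) \tag{5.1}$$
for each $p\ge1$ and all finite counting measures $\nu$.

**Lemma 5.2.** *We have $\mathbb P(B)\le c\varepsilon$ and $\mathbb E|F_W-X|^k\le c\varepsilon$ for $k=1,\dots,s$.*

*Proof.* For $0\le k\le s$, (3.2) and (3.3) give
$$\int(w/\sqrt n)^k\,d\Lambda''\le n^{-s/2}\int w^s\,d\Lambda''\le cn^{1-s/2}\,\mathbb E[\xi^s\mathbf 1\{\xi>\sqrt n\}]\le c\varepsilon .$$
The case $k=0$ bounds the mean of the Poisson variable $N''=\eta''(\mathcal K^d)$, and hence $\mathbb P(B)$.

Adding the large grains one at a time yields $|F_W-X|\le cn^{-1/2}\sum_{K\in\eta''}S_K(\eta)$. By Hölder's inequality, the Mecke equation and (5.1),
$$\mathbb E\Big(\sum_{K\in\eta''}S_K(\eta)\Big)^k\le\int\mathbb E\big[(N''+1)^{k-1}S_K(\eta+\delta_K)^k\big]\Lambda''(dK)\le c\int w^k\,d\Lambda''. \qquad∎$$

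Consider measurable functions $h$ of finite counting measures that satisfy $|h(\mu)|\le C^{1+\mu(\mathcal K^d)}$ for some $C$, which may depend on $W$. Define
$$Th(\mu)=\int_0^1\mathbb Eh(\mu_u+\tilde\eta_u)\,du,$$
where $\mu_u$ retains the points of $\mu$ independently with probability $u$, and $\tilde\eta_u$ is an independent Poisson process with intensity measure $(1-u)\Lambda'$. This class of functions contains the components of $g$ and is closed under sums, products, $D_K$ and $T$. The growth bound justifies all interchanges of derivatives and integrals below. For $f,h$ in the class, the covariance identity [12, Theorem 20.2] states that
$$\mathbb E[f(\eta')h(\eta')]=\mathbb Ef(\eta')\,\mathbb Eh(\eta')+\int\mathbb E\big[D_Kf(\eta')\,TD_Kh(\eta')\big]\Lambda'(dK). \tag{5.2}$$

For $t\in\mathbb R^m$ and bodies $K_1,K_2,\dots$ with $0<w(K_j)\le\sqrt n$, put
$$H_0=g,\qquad H_j=\big(e^{i\langle t,D_{K_j}g\rangle}-1\big)\,TD_{K_j}H_{j-1},$$
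$$a_j(t)=\int\mathbb EH_j(\eta')\,d\Lambda'^j,\qquad R_j(t)=\int\mathbb E\big[H_j(\eta')e^{i\langle t,X\rangle}\big]d\Lambda'^j .$$
Taking $f=e^{i\langle t,g\rangle}$ and $h=H_j$ in (5.2) gives $R_j=\varphi a_j+R_{j+1}$. Since $R_0=-i\nabla\varphi$,
$$\nabla\varphi=i\varphi\sum_{j=0}^{k-1}a_j+iR_k,\qquad k\ge1. \tag{5.3}$$

Call $h$ *$A$-local* if $h(\mu)$ depends only on the restriction of $\mu$ to $[A]$. Put $\zeta=\min\{\xi,\sqrt n\}$ and $\ell_k=n^{1-k/2}\mathbb E[\xi\zeta^{k-1}]$. The sequence $(\ell_k)$ is nonincreasing, and
$$\ell_k\le cn^{1-k/2}\quad(2\le k\le s),\qquad\ell_{s+1}\le\varepsilon. \tag{5.4}$$

**Lemma 5.3.** *For $j\ge1$, the function $H_j$ is $\big((K_1\cup\dots\cup K_j)\cap W\big)$-local, and*
$$\int\big(\mathbb E|\partial_t^\alpha H_j(\eta')|^2\big)^{1/2}d\Lambda'^j\le c\,(1+|t|)^j\,\ell_{\max\{j,|\alpha|\}+1}.$$
*For $\alpha=0$, the factor $(1+|t|)^j$ can be replaced by $|t|^j$.*

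*Proof.* The function $D_Kg$ is $(K\cap W)$-local. Both $T$ and $D_K$ preserve $A$-locality, and $D_K$ annihilates $A$-local functions if $K\cap A=\varnothing$. This proves the first claim. It also shows that $H_j=0$ unless each $i\in\{2,\dots,j\}$ has a *parent* $\pi(i)<i$ with $K_i\cap K_{\pi(i)}\cap W\neq\varnothing$.

Let $\|h\|_{p,l}=\sup_\nu(\mathbb E|h(\eta'+\nu)|^p)^{1/p}$, where $\nu$ ranges over counting measures with at most $l$ points. Clearly $\|D_Kh\|_{p,l}\le2\|h\|_{p,l+1}$. Moreover, $(\eta'+\nu)_u+\tilde\eta_u$ has the law of $\eta'+\nu_u$, so Jensen's inequality gives $\|Th\|_{p,l}\le\|h\|_{p,l}$.

Put $u_i=w(K_i)/\sqrt n$. By (5.1), in each of these norms $D_{K_i}g$ is bounded by $cu_i$. The factor $e^{i\langle t,D_{K_i}g\rangle}-1$ is bounded by $c|t|u_i$, and its $t$-derivatives of order $b\ge1$ by $cu_i^b$. Induction on $j$, using Leibniz's rule and Hölder's inequality, gives
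$$\|\partial_t^\alpha H_j\|_{p,l}\le c(1+|t|)^j\sum u_1\prod_{i=1}^ju_i^{b_i}.$$
The sum is over finitely many tuples of integers $b_i\ge1$ with $b:=\sum_ib_i\ge\max\{j,|\alpha|\}$. For $\alpha=0$ the prefactor is $c|t|^j$.

Fix such a tuple and a parent map $\pi$, and let $d_i$ be the number of children of $i$. Bound the indicator of $K_i\cap K_{\pi(i)}\cap W\ne\varnothing$ by $\bar V(K_i\cap K_{\pi(i)}\cap W)$. By (3.2),
$$\int\bar V(K\cap A)\,w(K)^k\,\Lambda'(dK)\le c\,\bar V(A)\,\mathbb E[\xi\zeta^k].$$
Integrate over $K_j,\dots,K_2$ in this order. The integration over $K_i$ contributes $c\,\mathbb E[\xi\zeta^{b_i+d_i}]$ and passes a factor $w(K_{\pi(i)})$ to the parent. For $K_1$, use the additional factor $u_1$ and take $A=W$. Altogether we obtain the bound
$$c\,n^{1-(b+1)/2}\prod_{i=1}^j\mathbb E[\xi\zeta^{b_i+d_i}].$$
The numbers $b_i+d_i-1\ge0$ add up to $b-1$. So Lyapunov's inequality for the measure $\xi\zeta\,d\mathbb P$ bounds the product by $(\mathbb E[\xi\zeta])^{j-1}\mathbb E[\xi\zeta^b]$. The result is at most $c\ell_{b+1}$, and monotonicity of $(\ell_k)$ finishes the proof. ∎

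**Lemma 5.4.** *All moments of $X$ are bounded uniformly in $W$, and*
$$\mathbb E\big[\mathbf 1_B(1+|X|+|F_W|)^s\big]\le c\varepsilon. \tag{5.5}$$
*For $2\le k\le s$, the coefficients of $\chi_k$ are $O(n^{1-k/2})$. With $\chi=\chi_2+\dots+\chi_s$ and $\rho=i\sum_{j<s}a_j-\nabla\chi$,*
$$|\partial^\alpha\rho(t)|\le c\varepsilon(1+|t|)^{2s}. \tag{5.6}$$

*Proof.* By (5.3) and Lemma 5.3, $\nabla\log\varphi=i\sum_{j<k}a_j+O(|t|^k)$ near $0$. So $\nabla\log\varphi$ and $i\sum_{j<k}a_j$ have the same derivatives at $0$ up to order $k-1$. As $a_0$ is constant, Lemma 5.3 bounds the joint cumulants of $X$ of order $k\ge2$ by $c\ell_k\le c$. Also $|\mathbb EX|\le c\varepsilon$ by Lemma 5.2. Hence all moments of $X$ are bounded.

Now (5.5) follows from Lemma 5.2 and the independence of $B$ and $X$. Consequently the moments of $X$ and $F_W$ up to order $s$ differ by $O(\varepsilon)$, and so do their cumulants. Together with (5.4), this bounds the coefficients of $\chi_k$.

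It also shows that the derivatives of $\rho$ at $0$ of order less than $s$ are $O(\varepsilon)$. Since $\nabla\chi$ has degree at most $s-1$, Lemma 5.3 and (5.4) bound the derivatives of $\rho$ of order at least $s$ by $c\varepsilon(1+|t|)^s$. Taylor's formula gives (5.6). ∎

Fix $L>0$. Let $f_L$ be the characteristic function of $Y_L-\mathbb EY_L$, and put
$$\omega_L(t)=\min\big\{\sqrt n,\;n(1-|f_L(t/\sqrt n)|)\big\}.$$
The *cells* are the open cubes $Lz+(-L/2,L/2)^d$, $z\in\mathbb Z^d$, that lie in $W$. By (3.3), their number is between $n/(2L^d)$ and $n/L^d$ for large $W$. By (3.4), a body $K$ meets at most $c\,w(K)$ cells.

**Lemma 5.5.** *Let $A$ be a compact set meeting at most half of the cells. There are a $\sigma$-field $\mathcal G$ and a $\mathcal G$-measurable integer $N\in[0,n/L^d]$ with the following properties, where the constants do not depend on $A$.*

*(i) Given $\mathcal G$, the vector $\sqrt n(X-\mathbb E[X|\mathcal G])$ is distributed as the sum of $N$ independent copies of $Y_L-\mathbb EY_L$.*

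*(ii) For $z\in(0,1]$, $\ \mathbb Ez^N\le\exp(-\min\{\sqrt n,n(1-z)\}/c)$.*

*(iii) For every $A$-local $h$,*
$$\big|\mathbb E[h(\eta')X^\alpha e^{i\langle t,X\rangle}]\big|\le c\,(\mathbb E|h(\eta')|^2)^{1/2}(1+|t|)^{|\alpha|}e^{-\omega_L(t)/c}.$$

*Proof.* Call a grain of $\eta'$ *inner* if it lies in a cell, and *outer* otherwise. For large $W$, every grain of $\eta$ lying in a cell belongs to $\eta'$. Call a cell *free* if it meets neither $A$ nor an outer grain. Let $N$ be the number of free cells. Let $\mathcal G$ be generated by the outer grains and the inner grains of the cells that are not free.

Which cells are free is determined by the outer grains. Given $\mathcal G$, the free cells therefore carry independent Poisson configurations. The union of the grains in a free cell is disjoint from all other grains of $\eta'$. Additivity and translation invariance give (i).

For (ii) we use Finner's inequality [6]. It states that if nonnegative variables $U_C$ are functions of finitely many independent random elements, each of which enters at most $M$ of the $U_C$, then
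$$\mathbb E\prod_CU_C\le\prod_C(\mathbb EU_C^M)^{1/M}.$$
Split the outer grains into independent processes according to the exact set of cells they meet. For the cells $C$ disjoint from $A$, put $U_C=z^{\mathbf 1\{C\text{ free}\}}$. Because of the truncation, we may take $M=\lceil c\sqrt n\rceil$. There are at least $n/(4L^d)$ such cells, and each is free with probability at least $p_L=\exp(-\Lambda([[0,L]^d]))>0$. Hence
$$\mathbb Ez^N\le\exp\Big(-\frac{p_L(1-z^M)\,n}{4L^dM}\Big).$$
Since $1-z^M\ge\frac12\min\{1,M(1-z)\}$, (ii) follows.

For (iii), note that $h(\eta')$ is $\mathcal G$-measurable. With $X_0=\mathbb E[X|\mathcal G]$, part (i) gives
$$\mathbb E[h(\eta')e^{i\langle t,X\rangle}]=\mathbb E\big[h(\eta')e^{i\langle t,X_0\rangle}f_L(t/\sqrt n)^N\big].$$
We differentiate this identity in $t$. The first derivatives of $t\mapsto f_L(t/\sqrt n)$ are bounded by $c|t|/n$, and the higher ones by $c/n$. As $N\le cn$, the derivatives of $f_L(t/\sqrt n)^N$ of order at most $|\alpha|$ are bounded by $c(1+|t|)^{|\alpha|}z^N$, where $z=\max\{|f_L(t/\sqrt n)|,1/2\}$. All moments of $X_0$ are bounded by Lemma 5.4. Hölder's inequality and (ii) give (iii). ∎

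*Proof of Theorem 5.1.* Choose $L$ as in Theorem 4.1(a). For small $\delta$ and $|t|\le\delta\sqrt n$ we have $1-|f_L(t/\sqrt n)|\ge|t|^2/(cn)$, and hence $\omega_L(t)\ge(|t|-1)/c$. We work in this range of $t$.

Lemma 5.5(iii) with $h=1$ gives $|\partial^\alpha\varphi(t)|\le ce^{-|t|/c}$. The set $(K_1\cup\dots\cup K_s)\cap W$ meets at most $c\sqrt n$ cells, so the lemma also applies to $H_s$ and its $t$-derivatives. Together with Lemma 5.3 and (5.4), this gives $|\partial^\alpha R_s(t)|\le c\varepsilon e^{-|t|/c}$. By (5.3),
$$\nabla\varphi-\varphi\nabla\chi=\varphi\rho+iR_s .$$

Differentiating (2.4) shows that $\nabla P_l=\sum_{j+k-2=l}P_j\nabla\chi_k$, with $3\le k\le s$. Therefore
$$\nabla\hat q-\hat q\nabla\chi=-e^{\chi_2}\sum P_j\nabla\chi_k,$$
where the sum is over $j\le s-2$ and $3\le k\le s$ with $j+k-2\ge s-1$. By Lemma 5.4, the coefficients of $P_j$ are $O(n^{-j/2})$. So those of the last sum are $O(n^{-(s-1)/2})=O(\varepsilon)$.

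Using (5.6) and $\Sigma_W\to\Sigma$, we conclude that $\Delta=\varphi-\hat q$ satisfies
$$\nabla\Delta=\Delta\nabla\chi+R,\qquad\Delta(0)=0,\qquad|\partial^\alpha R(t)|\le c\varepsilon e^{-|t|/c}.$$
Solving along rays gives
$$\Delta(t)=\int_0^1e^{\chi(t)-\chi(ut)}\,t\cdot R(ut)\,du. \tag{5.7}$$
After decreasing $\delta$, we have for $u\in[0,1]$
$$\operatorname{Re}(\chi(t)-\chi(ut))\le-\frac{1-u^2}2\langle t,\Sigma_Wt\rangle+c\sum_{k=3}^s(1-u^k)\delta^{k-2}|t|^2\le-\frac{(1-u)|t|^2}c .$$
Differentiating (5.7) introduces only factors polynomial in $|t|$. Since $(1-u)|t|^2+u|t|\ge|t|-1$, the theorem follows. ∎

## 6. Berry–Esseen bounds and expansions for geometric functionals

If $\Psi$ takes values in $\mathbb G$, let $\lambda_W$ be the image of $n^{-m/2}\lambda_{\mathbb G}$ under $y\mapsto(y-\mathbb E\Psi(Z\cap W))/\sqrt n$. For $\mathbb G=\mathbb R^m$ this is Lebesgue measure.

**Theorem 6.1.** *Assume (2.1), and let $\Psi$ be a vector of geometric functionals with positive definite $\Sigma$. The following hold for large $W$.*

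*(a) Without further assumptions,*
$$\mathbf d_{\rm cvx}(F_W,N_W)+\mathbf d_1(F_W,N_W)\le c\,\varepsilon_2(W).$$

*(b) If $\Psi$ is smooth on $\mathbb G$, then*
$$\int(1+|x|)^s\,\big|\mathcal L(F_W)-q_{s,W}\lambda_W\big|(dx)\le c\,\varepsilon_s(W).$$

*(c) If $m=1$ and $\Psi$ is smooth on $\mathbb Z$, as is the Euler characteristic under (2.3), then*
$$\sup_{y\in\mathbb Z}\Big|\sqrt n\,\mathbb P(\Psi(Z\cap W)=y)-q_{s,W}\Big(\frac{y-\mathbb E\Psi(Z\cap W)}{\sqrt n}\Big)\Big|\le c\,\varepsilon_s(W).$$

**Remark 6.2.** If $\mathbb E\xi^3<\infty$, then $\|\Sigma_W-\Sigma\|\le c/r(W)$ by [11, Theorem 3.1]. In that case (a) also holds for the Gaussian vector with covariance matrix $\Sigma$, with the bound $c\,r(W)^{-\min\{1,d/2\}}$. Unlike the bound for smooth test functions in [11], Theorem 6.1 assumes that $\Sigma$ is nonsingular.

*Proof of Theorem 6.1.* We smooth with an independent symmetric vector $U$ that has moments of all orders and whose characteristic function $\hat U$ vanishes outside the unit ball. For example, take a density proportional to $|\hat u|^2$, where $u\neq0$ is smooth, real, even and supported in the ball of radius $1/2$. In (b) and (c) we use such a vector in the last $m-m_0$ coordinates only, and set the other coordinates to zero. In all cases Theorem 5.1 gives, for $\tau\ge1$,
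$$\big|\partial^\alpha\big(\varphi(t)\hat U(t/\tau)-\hat q(t)\big)\big|\le c(\varepsilon+1/\tau)e^{-|t|/c},\qquad|t|\le\delta\sqrt n. \tag{6.1}$$
Moreover, the integral of $|\partial^\alpha\hat q|$ over $\{|t|>\delta\sqrt n\}$ is $O(\varepsilon)$.

(a) Take $s=2$ and $\tau=\delta\sqrt n$, so that $1/\tau\le c\varepsilon$. By (6.1) and Fourier inversion, the densities of $X+U/\tau$ and $N_W$ differ by at most $c\varepsilon(1+|x|)^{-m-2}$. Since $\mathbb E|F_W-X-U/\tau|\le c\varepsilon$, the bound for $\mathbf d_1$ follows.

For convex sets we use the classical smoothing argument [4, Section 11]. Put $\nu=\mathcal L(X)-\mathcal L(N_W)$. The total variation distance between $N_W$ and $N_W+U/\tau$ is at most $c/\tau$. Hence $|\mathbb E\nu(A-U/\tau)|\le c\varepsilon$ for all Borel sets $A$.

Choose $r$ with $\mathbb P(|U|/\tau\le r)=3/4$; then $r\le c\varepsilon$. By inner regularity it suffices to consider compact convex sets $A$. Their outer and inner parallel sets $A^r$ and $A^{-r}$ are convex, and $\mathbb P(N_W\in A^{2r}\setminus A^{-2r})\le cr$ uniformly in $A$ [4, Section 3]. So for $|y|\le r$,
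$$\nu(A^r-y)\ge\nu(A)-cr,\qquad\nu(A^{-r}-y)\le\nu(A)+cr .$$
Averaging over $y=U/\tau$ yields
$$\tfrac34(|\nu(A)|-cr)-\tfrac14\,\mathbf d_{\rm cvx}(X,N_W)\le c\varepsilon.$$
Taking the supremum over $A$ gives $\mathbf d_{\rm cvx}(X,N_W)\le c\varepsilon$. Replacing $X$ by $F_W$ costs at most $\mathbb P(B)\le c\varepsilon$.

(b) Take $L,j,\theta$ from (4.1). Put $\tau=n^s$ and $D=[-\pi\sqrt n,\pi\sqrt n]^{m_0}\times\mathbb R^{m-m_0}$. By Fourier inversion on $\mathbb G$, the vector $X+U/\tau$ has a density $p$ with respect to $\lambda_W$, and
$$x^\alpha p(x)=(2\pi)^{-m}\int_De^{-i\langle t,x\rangle}(-i\partial)^\alpha\big(\varphi(t)\hat U(t/\tau)\big)\,dt .$$

By (4.1), $|f_L|^j\le1-\theta+\theta|\hat\upsilon|$. Hence $|f_L(t/\sqrt n)|\le1-1/c$, and so $\omega_L(t)\ge\sqrt n/c$, for $t\in D$ with $|t|>\delta\sqrt n$. On $D$ the integrand vanishes unless $|t|\le cn^s$. Lemma 5.5(iii) with $h=1$ therefore shows that the region $|t|>\delta\sqrt n$ contributes $O(\varepsilon)$. Comparing with the inversion formula for $x^\alpha q(x)$ and using (6.1), we obtain
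$$|p(x)-q(x)|\le c\varepsilon(1+|x|)^{-s-m-1} \tag{6.2}$$
on the support of $\lambda_W$. This proves (b) with $X+U/\tau$ in place of $F_W$.

To remove $U$, apply Lemma 5.5(i) with $A=\varnothing$ and group the $N$ summands into blocks of length $j$. By (4.1), the conditional law of $\sqrt nX$ has $\upsilon$ as a convolution factor, apart from a part of mass $(1-\theta)^{\lfloor N/j\rfloor}$. A shift by $y\in\{0\}^{m_0}\times\mathbb R^{m-m_0}$ changes $\upsilon$ by at most $c|y|$ in total variation. By Lemma 5.5(ii) and (2.2),
$$\|\mathcal L(X)-\mathcal L(X+U/\tau)\|_{TV}\le c\sqrt n/\tau+ce^{-\sqrt n/c}\le c\varepsilon^2 .$$
Both laws have bounded moments of order $2s$. By the Cauchy–Schwarz inequality, their weighted distance is therefore at most $c\varepsilon$. Finally, (5.5) allows us to replace $X$ by $F_W$.

(c) Here $U=0$, and (6.2) is the assertion for $X$. In particular, $\mathbb P(B,X=x)=\mathbb P(B)\mathbb P(X=x)\le c\varepsilon/\sqrt n$. It remains to prove the same bound for $\mathbb P(B,F_W=x)$.

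By Markov's inequality, the probability that $A=Z(\eta'')\cap W$ meets more than half of the cells is at most $cn^{-1}\int w\,d\Lambda''\le c\varepsilon/\sqrt n$. Otherwise, condition on $\eta''=\nu$. The function $g(\cdot+\nu)-g$ is $A$-local, so Lemma 5.5(iii) with $h=e^{it(g(\cdot+\nu)-g)}$ gives
$$\big|\mathbb E[e^{itF_W}\mid\eta''=\nu]\big|\le ce^{-\omega_L(t)/c}\le ce^{-|t|/c},\qquad|t|\le\pi\sqrt n .$$
The last step uses that (4.1) implies $1-|f_L(u)|\ge u^2/c$ for $|u|\le\pi$. Inversion on $\mathbb Z$ gives $\mathbb P(F_W=x\mid\eta''=\nu)\le c/\sqrt n$. Since $\mathbb P(B)\le c\varepsilon$, the proof is complete. ∎

## 7. Optimality of the rates

We now turn to the conjecture from [11]. Let $\mathcal N$ be a standard Gaussian variable with distribution function $\Phi$.

**Theorem 7.1.** *Assume $\mathbb E\xi^3<\infty$ and (2.3). Let $S_W$ be $V_j(Z\cap W)$ standardized to mean zero and variance one.*

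*(a) For $j\in\{1,\dots,d\}$, put $\kappa=|\sigma_3(V_j)|/\sigma_2(V_j)^{3/2}$. As $r(W)\to\infty$,*
$$\sqrt n\,\mathbf d_K(S_W,\mathcal N)\to\frac{\kappa}{6\sqrt{2\pi}},\qquad\sqrt n\,\mathbf d_1(S_W,\mathcal N)\to\frac{2\kappa}{3\sqrt{2\pi e}} .$$

*(b) For fixed $\mathbb Q$, each bounded interval contains only finitely many intensities $\gamma>0$ with $\kappa=0$. For $j=d$, the set of these intensities is finite and nonempty.*

*(c) For $j=0$, both distances are of exact order $n^{-1/2}$ at every intensity.*

*Proof.* (a) Theorems 4.1(b) and 6.1(b) with $s=3$ give
$$\Big|\mathbb P(S_W\le x)-\Phi(x)-\tfrac16\operatorname{cum}_3(S_W)(1-x^2)\Phi'(x)\Big|\le\frac{c\,\varepsilon_3(W)}{(1+|x|)^3}.$$
Here $\sqrt n\,\varepsilon_3(W)\to0$, and $\sqrt n\,|\operatorname{cum}_3(S_W)|\to\kappa$ by Theorem 3.1. The function $|1-x^2|\Phi'(x)$ has supremum $1/\sqrt{2\pi}$ and integral $4/\sqrt{2\pi e}$. Since $\mathbf d_1$ is the $L^1$-distance between distribution functions, both limits follow.

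(b) By Theorem 3.1, $\sigma_3(V_j)$ is entire in $\gamma$ and positive for small $\gamma>0$. This proves the first claim. For the second it suffices to show that $\sigma_3(V_d)<0$ for large $\gamma$.

Put $\varrho=\mathbb P(0\notin Z)$. Let $b_{xy}$ and $b_{xyz}$ be the exponentials of the $\Lambda$-measure of the bodies containing the indicated points. Computing the joint cumulant of three vacancy indicators gives
$$\operatorname{cum}_3V_d(Z\cap W)=-\varrho^3\int_{W^3}\Big(\frac{b_{xy}b_{xz}b_{yz}}{b_{xyz}}-b_{xy}-b_{xz}-b_{yz}+2\Big)d(x,y,z).$$
Each of $b_{xy},b_{xz},b_{yz}$ is at least $b_{xyz}=:e^u\ge1$, and the integrand is nondecreasing in each of them in this range. So the integrand is at least $e^{2u}-3e^u+2\ge u^2/2-u$.

Here $u=\gamma C(y-x,z-x)$, where $C(y,z)=\mathbb EV_d(Z_0\cap(Z_0-y)\cap(Z_0-z))$. The function $C$ is bounded and has integral $\mathbb EV_d(Z_0)^3\in(0,\infty)$. Dividing by $n$ and using (3.3) and dominated convergence, we get
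$$\sigma_3(V_d)\le\varrho^3\Big(\gamma\int C-\frac{\gamma^2}2\int C^2\Big).$$
This is negative for large $\gamma$.

(c) The upper bounds follow from Theorem 6.1(a). The distribution function of $S_W$ is constant between the points of a lattice whose spacing is of order $n^{-1/2}$. Since $\Phi'$ is bounded below on $[-1,1]$, both lower bounds follow. ∎

Our last result shows that the error term $\varepsilon_s(W)$ cannot be improved for any $s$. In particular, no moment of order less than three guarantees the rate $n^{-1/2}$.

**Proposition 7.2.** *Let $s\ge2$ and $a\in(s,s+1)$. Let $Z_0$ be a ball with $\mathbb P(V_d(Z_0)>u)=u^{-a}$ for $u\ge1$, and let $\Psi=V_d$. For large balls $W$,*
$$\Delta_W:=\sup_{x\in\mathbb R}\Big|\mathbb P(F_W\ge x)-\int_x^\infty q_{s,W}(y)\,dy\Big|\ge\varepsilon_s(W)/c .$$

*Proof.* Since $\xi\le cV_d(Z_0)$, direct integration gives $\varepsilon\le cn^{1-a/2}$. Let $U$ be as in the proof of Theorem 6.1(a). By Theorem 5.1, the densities of $X+U$ and $q*\mathcal L(U)$ differ by at most $c\varepsilon(1+|y|)^{-s-2}$.

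Fix $x\ge1$; the constants below do not depend on $x$. By Lemmas 5.2 and 5.4, $\mathbb P(B)\,\mathbb P(X+U\ge x)\le c\varepsilon x^{-s-1}$. Since $U$ is symmetric, it follows that
$$\Delta_W\ge\mathbb P(F_W+U\ge x)-\int_x^\infty(q*\mathcal L(U))(y)\,dy\ge\tfrac12\mathbb P(B,F_W\ge x)-c\varepsilon x^{-s-1}. \tag{7.1}$$

Put $u=4x\sqrt n/\varrho$, where $\varrho=\mathbb P(0\notin Z)$. Let $\mathcal A$ be the set of balls $K\subset W$ with $u\le V_d(K)\le2u$. These satisfy $w(K)>\sqrt n$. As $n\to\infty$, we have $\Lambda(\mathcal A)\sim\gamma(1-2^{-a})nu^{-a}\to0$. By the Mecke equation,
$$\mathbb P(B,F_W\ge x)\ge\int_{\mathcal A}\mathbb P\big(\eta(\mathcal A)=0,\ F_W+V_d(K\setminus Z)/\sqrt n\ge x\big)\,\Lambda(dK).$$

The ratio $V_d(K\setminus Z)/V_d(K)$ lies in $[0,1]$ and has mean $\varrho$. So it is at least $\varrho/2$ with probability at least $\varrho/2$, and in that case $V_d(K\setminus Z)\ge2x\sqrt n$. Moreover, $\mathbb P(F_W<-x)\le c/x^2$. If first $x$ and then $n$ is chosen large, the integrand is therefore at least $\varrho/4$. Now (7.1) yields
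$$\liminf_{n\to\infty}n^{a/2-1}\Delta_W\ge x^{-a}/c-cx^{-s-1}.$$
Since $a<s+1$, the right-hand side is positive for large $x$. ∎
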